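\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ttt}{\bm{t}}
\newcommand{\rrr}{\bm{r}}
\newcommand{\lred}{\ell_W^{\mathrm{red}}}
\newcommand{\lfull}{\ell_W^{\mathrm{full}}}
\newcommand{\Fred}{F_W^{\mathrm{red}}}
\newcommand{\Ffull}{F_W^{\mathrm{full}}}
\DeclareMathOperator{\GD}{GD}
\DeclareMathOperator{\RGS}{RGS}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

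\begin{document}

\title[$W$-Hurwitz numbers and the full twist]{Hurwitz numbers for reflection groups:\\ a uniform count via the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Douvropoulos, Lewis and Morales for the number of minimum-length full reflection factorizations of a parabolic quasi-Coxeter element. The count is carried out for all complex reflection groups at once, by lifting factorizations to affine reflections and comparing the Hurwitz action of the full twist with that of a single braid generator.
\end{abstract}

\maketitle

\section{Introduction}

In 1891, Hurwitz \cite{Hur} turned the enumeration of branched covers of the sphere into a question about permutations: in how many ways can an element of $\Symm_d$ be written as a product of transpositions that together act transitively? Covers of genus $0$ correspond to the shortest such products. For a permutation of cycle type $\lambda=(\lambda_1,\dots,\lambda_q)$, his answer is
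\[
H_0(\lambda)=(d+q-2)!\cdot d^{\,q-3}\cdot\prod_{i=1}^q\frac{\lambda_i^{\lambda_i}}{(\lambda_i-1)!}.
\]

Douvropoulos, Lewis and Morales \cite{DLM1,DLM2,DLM3} extended this formula to a finite reflection group $W$. They call a factorization of $g\in W$ into reflections \emph{full} if its factors generate $W$. Following them, we let $\lfull(g)$ be the least length of a full factorization of $g$, and $\Ffull(g)$ the number of full factorizations of that length. Without the requirement of fullness, the shortest factorizations are called \emph{reduced}, and their length and number are $\lred(g)$ and $\Fred(g)$.

The formulas of \cite{DLM3} are uniform, but their proof goes through the groups one at a time. In the infinite families both sides are evaluated explicitly, using the known Hurwitz numbers of genus $0$ and $1$. The exceptional groups are handled by computer, with several days of computation for $E_8$. The authors ask for a uniform argument in \cite[\S4.3]{DLM3}. In this paper we obtain the count from linear algebra and one relation in the braid group.

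\subsection{Main theorems}

The first two statements below are the main results of \cite{DLM3}. They involve the parabolic closure $W_g$ of $g$, the collection $\RGS(W,g)$ of relative generating sets, and the Grammian determinant $\GD$; all of these are defined in Section~\ref{sec:prelim}. The connection index of a Weyl group $W$ is denoted $I(W)$.

\begin{theorem}[the Weyl group case \cite{DLM3}]\label{thm:weyl}
Let $g$ be a parabolic quasi-Coxeter element of a Weyl group $W$, and let $g_1,\dots,g_q$ be its generalized cycles. Then
\[
\Ffull(g)=\lfull(g)!\cdot\prod_{i=1}^q\frac{\Fred(g_i)}{\lred(g_i)!}\cdot\#\RGS(W,g)\cdot\frac{I(W_g)}{I(W)}.
\]
\end{theorem}

\begin{theorem}[the complex case \cite{DLM3}]\label{thm:complex}
Let $g$ be a parabolic quasi-Coxeter element of a well generated complex reflection group $W$, let $g_1,\dots,g_q$ be its generalized cycles, and let $\rrr$ be any reduced factorization of $g$. Then
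\[
\Ffull(g)=\lfull(g)!\cdot\prod_{i=1}^q\frac{\Fred(g_i)}{\lred(g_i)!}\cdot\sum_{S\in\RGS(W,g)}\frac{\GD(\rrr)}{\GD(\rrr\cup S)}.
\]
\end{theorem}

We derive both from an identity that makes no assumption on the group or on the element.

\begin{theorem}\label{thm:general}
Let $W$ be a complex reflection group of rank $n$ acting on $V$, let $g\in W$, and put $k=\codim V^g$. Every full factorization of $g$ has length at least $2n-k$, and the number of those of length exactly $2n-k$ is
\begin{equation}\label{eq:general}
\frac{(2n-k)!}{k!\,(n-k)!}\sum_{(t_1,\dots,t_n)}\frac{\GD(t_1,\dots,t_k)}{\GD(t_1,\dots,t_n)}.
\end{equation}
The sum runs over the $n$-tuples of reflections that generate $W$ and satisfy $t_1\cdots t_k=g$.
\end{theorem}

Theorem~\ref{thm:general} is proved from scratch, and Theorem~\ref{thm:weyl} needs in addition only textbook facts about root systems. For the other groups, rewriting \eqref{eq:general} in the form of Theorem~\ref{thm:complex} requires two qualitative properties of parabolic quasi-Coxeter elements (Proposition~\ref{prop:structure}), both of which are inputs to \cite{DLM3} as well. This is the only place where the classification enters.

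\subsection{The symmetric group and earlier work}

The heart of the proof is a recursion on the rank, Theorem~\ref{thm:recursion}. For the identity element of $\Symm_d$ it reads
\[
H_0(1^d)=\frac{2d-3}{d}\sum_{\substack{a+b=d\\ a,b\ge1}}\binom da\binom{2d-4}{2a-2}a^2b^2\,H_0(1^a)\,H_0(1^b).
\]
This recursion is due to Pandharipande, who obtained it from a relation among divisors on a space of stable maps. Vakil \cite{Vak} extended that method to all cycle types and solved the resulting recursion by counting trees. Their work is the closest precedent for ours, although no algebraic geometry is used here.

Our tools also have a history. Lemma~\ref{lem:scott}, with its proof, is the case of Scott's inequality \cite{Sco} in which the generators are reflections. The homomorphism in Section~\ref{sec:recursion} is the classical transfer. The full twist was applied to the enumeration of reflection factorizations, through characters of Hecke algebras, by Douvropoulos \cite{Dou}. Hurwitz moves on affine reflections, and the special role of parallel mirrors, appear in the study of affine Coxeter groups \cite{LMPS,Weg}.

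\subsection{Overview of the paper}

Section~\ref{sec:prelim} sets up notation and the linear algebra we need. Section~\ref{sec:proof} contains the proofs of the three theorems, and Section~\ref{sec:further} two closing comments. Appendix~\ref{app} completes the justification of Proposition~\ref{prop:structure}.

\section{Preliminaries and background}\label{sec:prelim}

\subsection{Reflections, roots and Grammian determinants}

Let $V$ be a finite-dimensional complex vector space with a Hermitian inner product, linear in the first argument. We write $\pi_U$ for the orthogonal projection onto a subspace $U$, and $V^w$ for the fixed space of a unitary map $w$; thus $\im(1-w)=(V^w)^\perp$. A \emph{reflection} is a unitary map $t$ for which $V^t$ is a hyperplane. A \emph{complex reflection group} is a finite group $W$ generated by reflections, the trivial group included. Its \emph{rank} is $\codim V^W$, and it is \emph{well generated} if it can be generated by that many reflections. All factorizations in this paper are into reflections.

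For a reflection $t$, put $\xi_t=\det t$ and choose a \emph{root} $\rho_t$ spanning $(V^t)^\perp$. The \emph{coroot} $\check\rho_t$ is determined by $t(x)=x-\langle x,\check\rho_t\rangle\rho_t$. The rank of a group generated by reflections is the dimension of the span of their roots. The \emph{Grammian determinant} of a list of reflections is
\[
\GD(t_1,\dots,t_j)=\det\big(\langle\rho_{t_a},\check\rho_{t_b}\rangle\big)_{a,b=1}^j,
\]
with value $1$ on the empty list. Reordering the list or rescaling the roots conjugates the matrix, and so does not affect $\GD$.

Except in Section~\ref{sec:weyl}, we take all roots to be unit vectors. Then $\langle x,\check\rho_t\rangle=(1-\xi_t)\langle x,\rho_t\rangle$, so $\GD$ is the ordinary Gram determinant of the roots multiplied by $\prod_a(1-\xi_{t_a})$. Suppose that $t_1,\dots,t_j$ have linearly independent roots and common fixed space $U$. As in \cite[\S3.3]{DLM3}, the base-times-height formula for Gram determinants gives, for any reflection $t$,
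\begin{equation}\label{eq:height}
\frac{\GD(t_1,\dots,t_j,t)}{\GD(t_1,\dots,t_j)}=(1-\xi_t)\,\|\pi_U\rho_t\|^2 .
\end{equation}

\subsection{The length of a factorization}

Let $g=t_1\cdots t_N$ be a product of reflections and let $M$ be the span of their roots. Put $n=\dim M$ and $k=\codim V^g$. Let $A$ be the $N$-dimensional space of tuples $(a_1,\dots,a_N)$ with $a_i\in\CC\rho_{t_i}$, and define linear maps $\delta\colon M\to A$ and $\phi\colon A\to M$ by
\[
\delta(x)=\big((1-t_1)x,\dots,(1-t_N)x\big),\qquad
\phi(a_1,\dots,a_N)=\sum_{i=1}^N t_1\cdots t_{i-1}\,a_i .
\]

\begin{lemma}\label{lem:scott}
The map $\delta$ is injective, $\phi$ is surjective, and $\phi\delta=1-g$ on $M$. Consequently $N\ge 2n-k$, and if equality holds then $\ker\phi=\delta(M\cap V^g)$.
\end{lemma}

\begin{proof}
A vector in $\ker\delta$ lies in $M$ and is orthogonal to every root, so it is zero. The vector $t_1\cdots t_{i-1}\rho_{t_i}$ differs from $\rho_{t_i}$ by a combination of earlier roots, so these vectors span $M$ and $\phi$ is surjective. The sum defining $\phi\delta(x)$ telescopes to $x-gx$.

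Since $g$ fixes $M^\perp$ pointwise, $M\cap V^g$ has dimension $n-k$. The map $\delta$ embeds it in $\ker\phi$, which has dimension $N-n$. The last two claims follow.
\end{proof}

\begin{corollary}\label{cor:independent}
We have $N\ge k$, with equality if and only if the roots are linearly independent. In that case $M=(V^g)^\perp$ and $\GD(t_1,\dots,t_N)=\det\big((1-g)|_M\big)$.
\end{corollary}

\begin{proof}
From $M^\perp\subseteq V^g$ we get $k\le n\le N$, so $N=k$ forces $N=n$. Conversely, if $N=n$ then Lemma~\ref{lem:scott} gives $k\ge n$, whence $N=n=k$ and $M^\perp=V^g$. In this case the roots provide bases of both $M$ and $A$. In these bases $\phi$ is unitriangular and $\delta$ has determinant $\GD(t_1,\dots,t_N)$.
\end{proof}

Let $W$ be a complex reflection group and $g\in W$. By Lemma~\ref{lem:scott}, a full factorization of $g$ has length at least $2\rank(W)-\codim V^g$. We call it \emph{tight} if it has exactly this length, and we denote the set of tight factorizations by $\TT_W(g)$. This set may be empty.

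\subsection{The Hurwitz action}

For any group $G$, the braid group $B_N=\langle\sigma_1,\dots,\sigma_{N-1}\rangle$ acts on $G^N$: the generator $\sigma_i$ replaces the entries $(w_i,w_{i+1})$ by $(w_iw_{i+1}w_i^{-1},w_i)$. This action preserves the product of the entries and the subgroup they generate, and it commutes with simultaneous conjugation of the entries. We need three standard facts about it and about the \emph{full twist} $\theta=(\sigma_{N-1}\cdots\sigma_1)^N$.
\begin{enumerate}
\item[(H1)] The braid $\sigma_1^2$ conjugates $w_1$ and $w_2$ by $w_1w_2$ and leaves the other entries alone.
\item[(H2)] The braid $\theta$ conjugates every entry by $w_1\cdots w_N$.
\item[(H3)] Every homomorphism $D$ from $B_N$ to an abelian group satisfies $D(\theta)=\binom N2D(\sigma_1^2)$.
\end{enumerate}
Fact (H1) is immediate. For (H2), note that $\sigma_{N-1}\cdots\sigma_1$ sends $(w_1,\dots,w_N)$ to the conjugate of $(w_2,\dots,w_N,w_1)$ by $w_1$, and iterate. For (H3), the relation $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ gives $D(\sigma_i)=D(\sigma_{i+1})$, and $\theta$ is a product of $N(N-1)$ generators.

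\subsection{Parabolic quasi-Coxeter elements}\label{sec:pqc}

This subsection is not needed for Theorem~\ref{thm:general}. Let $W$ have rank $n$. Its \emph{parabolic subgroups} are the pointwise stabilizers of subsets of $V$, and the \emph{parabolic closure} $W_g$ of $g$ is the pointwise stabilizer of $V^g$. The element $g$ is \emph{parabolic quasi-Coxeter} if, for some $k$, it is a product of $k$ reflections that generate a parabolic subgroup of rank $k$.

Let $g$ be such an element. By Corollary~\ref{cor:independent}, the parabolic subgroup in question is $W_g$, we have $\lred(g)=\codim V^g=k$, and the roots of every reduced factorization of $g$ form a basis of $(V^g)^\perp$. In particular all reduced factorizations lie in $W_g$. A \emph{relative generating set} is a set of $n-k$ reflections which, together with the factors of a reduced factorization of $g$, generate $W$. These sets make up $\RGS(W,g)$.

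Decompose $W_g=W_1\times\dots\times W_q$ into irreducible factors, acting on the orthogonal summands $V_1,\dots,V_q$ of $(V^g)^\perp$. The components $g_i\in W_i$ of $g$ are its \emph{generalized cycles}. Each reflection of $W_g$ lies in one $W_i$. So a reduced factorization of $g$ is a shuffle of factorizations of $g_1,\dots,g_q$, where the roots used for $g_i$ form a basis of $V_i$. By Corollary~\ref{cor:independent} these factorizations are reduced, and every reduced factorization of $g_i$ has its roots in $V_i$. Since reflections with orthogonal roots commute, every shuffle of reduced factorizations of the $g_i$ arises in this way. Hence
\begin{equation}\label{eq:shuffle}
\frac{\Fred(g)}{k!}=\prod_{i=1}^q\frac{\Fred(g_i)}{\lred(g_i)!}.
\end{equation}

\begin{proposition}\label{prop:structure}
Let $g$ be a parabolic quasi-Coxeter element of a well generated group $W$.
\begin{enumerate}[(i)]
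\item Every reduced factorization of $g$ generates $W_g$.
\item The collection $\RGS(W,g)$ is nonempty.
\end{enumerate}
\end{proposition}

Neither part is new. Part (ii) is one implication of \cite[Thm.~5.10]{DLM2}. For part (i), the discussion above allows us to assume that $W=W_g$ is irreducible. For real groups the claim is then \cite[Thm.~1.2]{BGRW}. For the infinite family it follows from \cite[Cor.~5.4]{LW}, which says that if one reduced factorization of an element generates $G(m,p,n)$, then its reduced factorizations form a single Hurwitz orbit. In \cite[\S3.3]{DLM3}, part (i) is used for all well generated groups. Since it amounts to the case $k=n$ of Theorem~\ref{thm:complex}, we do not quote it from there, and we treat the remaining groups in Appendix~\ref{app}. For Weyl groups, both parts are proved directly in Section~\ref{sec:weyl}.

\section{Proof of the main results}\label{sec:proof}

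\subsection*{Outline of the proof}

Fix a vector $v\in V^g$. The mirrors of a tight factorization of $g$ can be moved parallel to themselves so that the product becomes $g$ followed by the translation by $v$, and the new position is unique up to a common translation. Each braid therefore has a total displacement, summed over all tight factorizations. A power of the full twist displaces every factorization by the same multiple of $v$, and so counts them. A power of $\sigma_1$ displaces only the factorizations that begin with a pair $t,t^{-1}$. Comparing the two by (H3) gives a recursion, whose solution is \eqref{eq:general}.

\subsection{Affine lifts}

In this subsection and the next, $W$ is a complex reflection group of rank $n$, and $g\in W$ satisfies $k=\codim V^g<n$. Replacing $V$ by $(V^W)^\perp$ changes neither $k$ nor the roots, so we assume $V^W=0$. We put
\[
X=V^g,\qquad N=2n-k\ge2,\qquad \TT=\TT_W(g),\qquad e=\#W.
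\]

Let $\tau_a$ be the translation by $a\in V$. We work in the group $V\rtimes W$ of affine maps $\tau_aw$, in which
\begin{equation}\label{eq:conj}
\tau_x\,(\tau_aw)\,\tau_x^{-1}=\tau_{a+(1-w)x}\,w .
\end{equation}
A \emph{lift} of a reflection $t\in W$ is a map $\tau_at$ with $a\in\CC\rho_t$. By \eqref{eq:conj}, the lifts of $t$ are its conjugates by translations. So the set of all lifts of reflections is closed under conjugation in $V\rtimes W$.

Fix $v\in X$. A \emph{$v$-lift} of $\ttt=(t_1,\dots,t_N)\in\TT$ is a tuple $\tilde\ttt=(\tilde t_1,\dots,\tilde t_N)$, where $\tilde t_i$ is a lift of $t_i$, such that
\[
\tilde t_1\cdots\tilde t_N=\tau_vg .
\]
The braid group permutes $\TT$, and a braid $\beta$ carries $v$-lifts of $\ttt$ to $v$-lifts of $\beta\ttt$. For $x\in X$ the translation $\tau_x$ commutes with $\tau_vg$. So conjugating all entries of $\tilde\ttt$ by $\tau_x$ gives another $v$-lift of $\ttt$, which we denote $\tilde\ttt+x$. This action of $X$ commutes with the Hurwitz action.

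\begin{lemma}\label{lem:lifts}
Every $\ttt\in\TT$ has a $v$-lift, and any two of its $v$-lifts differ by a unique element of $X$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:scott}, with $M=V$. The product of the maps $\tau_{a_i}t_i$ is $\tau_{\phi(a_1,\dots,a_N)}\,g$, so the $v$-lifts of $\ttt$ correspond to the points of $\phi^{-1}(v)$. Since $\phi$ is surjective and $\ttt$ is tight, this is a coset of $\ker\phi=\delta(X)$. By \eqref{eq:conj}, an element $x\in X$ acts on it by adding $\delta(x)$, and $\delta$ is injective.
\end{proof}

\begin{lemma}\label{lem:twists}
Let $\tilde\ttt$ be a $v$-lift of $\ttt\in\TT$.
\begin{enumerate}[(i)]
\item We have $\theta^e\,\tilde\ttt=\tilde\ttt+ev$.
\item If $t_1t_2\ne1$, then $\sigma_1^{2e}\,\tilde\ttt=\tilde\ttt$.
\item If $t_1t_2=1$, then the common fixed space $L=L(\ttt)$ of $t_3,\dots,t_N$ is a line in $X$ that is not orthogonal to $\rho_{t_1}$, and
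\[
\sigma_1^{2e}\,\tilde\ttt=\tilde\ttt+e\,\frac{\pi_Lv}{\|\pi_L\rho_{t_1}\|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (H2), the braid $\theta^e$ conjugates every entry by $(\tau_vg)^e=\tau_{ev}\,g^e=\tau_{ev}$.

(ii) We have $\tilde t_1\tilde t_2=\tau_at_1t_2$ with $a$ in the span of $\rho_{t_1}$ and $\rho_{t_2}$. This span equals $\im(1-t_1t_2)$. Indeed, for independent roots this is Corollary~\ref{cor:independent}, and for proportional roots the image is a nonzero subspace of their line. By \eqref{eq:conj}, the map $\tilde t_1\tilde t_2$ is therefore conjugate to $t_1t_2$, so $(\tilde t_1\tilde t_2)^e=1$. Now apply (H1).

(iii) Write $\rho=\rho_{t_1}$. Since $t_3\cdots t_N=g$, we have $L\subseteq X$. This factorization of $g$ is shorter than $2n-k$, so by Lemma~\ref{lem:scott} its roots do not span $V$; that is, $L\neq0$. On the other hand $L\cap\rho^\perp=V^W=0$. So $L$ is a line and $\pi_L\rho\ne0$.

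We have $\tilde t_1\tilde t_2=\tau_{z\rho}$ for some $z\in\CC$. We also have $\tilde t_3\cdots\tilde t_N=\tau_bg$, where $b$ lies in the span $L^\perp$ of the roots of $t_3,\dots,t_N$. Thus $v=z\rho+b$, and the vector
\[
x:=\frac{\pi_Lv}{\|\pi_L\rho\|^2}=z\,\frac{\pi_L\rho}{\|\pi_L\rho\|^2}
\]
satisfies $\langle x,\rho\rangle=z=\langle z\rho,\rho\rangle$. So $x-z\rho$ is fixed by $t_1$ and $t_2$, and by \eqref{eq:conj} conjugation by $\tau_x$ has the same effect on $\tilde t_1,\tilde t_2$ as conjugation by $\tau_{z\rho}=\tilde t_1\tilde t_2$. Because $x\in L$, conjugation by $\tau_x$ does not change $\tilde t_3,\dots,\tilde t_N$. By (H1) this means $\sigma_1^2\,\tilde\ttt=\tilde\ttt+x$, and the claim follows by iterating.
\end{proof}

\subsection{A recursion on the rank}\label{sec:recursion}

\begin{theorem}\label{thm:recursion}
With the notation above,
\begin{equation}\label{eq:recursion}
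(n-k)\cdot\#\TT_W(g)=N(N-1)\sum_{(W',\,t)}\frac{\#\TT_{W'}(g)}{(1-\xi_t)\,\|\pi_{V^{W'}}\rho_t\|^2}.
\end{equation}
Here $W'$ runs over the reflection subgroups of rank $n-1$ that contain $g$, and $t$ over the reflections with $\langle W',t\rangle=W$.
\end{theorem}

\begin{proof}
Fix $v\in X$ and choose a $v$-lift $\Lambda(\ttt)$ of each $\ttt\in\TT$. By Lemma~\ref{lem:lifts}, for each braid $\beta$ there is a unique $c(\beta,\ttt)\in X$ with
\[
\beta\,\Lambda(\ttt)=\Lambda(\beta\ttt)+c(\beta,\ttt).
\]
Applying a second braid $\beta'$ gives $c(\beta'\beta,\ttt)=c(\beta',\beta\ttt)+c(\beta,\ttt)$. Since $\beta$ permutes the finite set $\TT$, it follows that
\[
D(\beta)=\sum_{\ttt\in\TT}c(\beta,\ttt)
\]
is a homomorphism $B_N\to X$. By (H3) we have $D(\theta^e)=\binom N2D(\sigma_1^{2e})$. Evaluating both sides with Lemma~\ref{lem:twists} and dividing by $e$, we obtain
\[
\#\TT\cdot v=\binom N2\sum_{\ttt\in\TT:\ t_1t_2=1}\frac{\pi_{L(\ttt)}v}{\|\pi_{L(\ttt)}\rho_{t_1}\|^2}.
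\]
This holds for every $v\in X$, so it is an identity between linear operators on $X$. The space $X$ has dimension $n-k$, and the projection onto a line has trace $1$. Taking traces gives
\begin{equation}\label{eq:trace}
(n-k)\cdot\#\TT=\binom N2\sum_{\ttt\in\TT:\ t_1t_2=1}\frac{1}{\|\pi_{L(\ttt)}\rho_{t_1}\|^2}.
\end{equation}

Consider a tuple $(t,t^{-1},t_3,\dots,t_N)$ in this sum. By Lemma~\ref{lem:twists}(iii), the group $W'=\langle t_3,\dots,t_N\rangle$ has rank $n-1$, so $(W',t)$ is a pair as in the statement. Moreover $(t_3,\dots,t_N)\in\TT_{W'}(g)$, because $N-2=2(n-1)-k$. Conversely, any such pair and any member of $\TT_{W'}(g)$ give a tuple in the sum. So the right side of \eqref{eq:trace} equals
\[
N(N-1)\sum_{(W',\,t)}\frac12\cdot\frac{\#\TT_{W'}(g)}{\|\pi_{V^{W'}}\rho_t\|^2}.
\]
The involution $t\mapsto t^{-1}$ preserves the index set and the summands. Since $\frac1{1-\xi}+\frac1{1-\xi^{-1}}=1$ for $\xi\ne1$, we may replace the factor $\frac12$ by $\frac1{1-\xi_t}$ without changing the sum.
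\end{proof}

\begin{remark}\label{rem:orbit}
The derivation of \eqref{eq:trace} applies verbatim with $\TT$ replaced by any one of its Hurwitz orbits. The left side is then positive, so every orbit contains a tuple with $t_1t_2=1$.
\end{remark}

\subsection{Solving the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The bound on the length is Lemma~\ref{lem:scott}. We show that $\#\TT_W(g)$ equals \eqref{eq:general} by induction on $n-k$. If $n=k$, the sum runs over $\TT_W(g)$, and the prefactor and all summands equal $1$.

Let $n>k$. For each pair $(W',t)$ in \eqref{eq:recursion}, the induction hypothesis and \eqref{eq:height} give
\[
\frac{\#\TT_{W'}(g)}{(1-\xi_t)\,\|\pi_{V^{W'}}\rho_t\|^2}
=\frac{(2n-k-2)!}{k!\,(n-k-1)!}\sum_{(t_1,\dots,t_{n-1})}\frac{\GD(t_1,\dots,t_k)}{\GD(t_1,\dots,t_{n-1},t)},
\]
summed over the tuples that generate $W'$ and satisfy $t_1\cdots t_k=g$. A tuple $(t_1,\dots,t_n)$ in \eqref{eq:general} has independent roots, so it arises from exactly one pair, namely $W'=\langle t_1,\dots,t_{n-1}\rangle$ and $t=t_n$. Summing over the pairs and multiplying by $(2n-k)(2n-k-1)/(n-k)$ yields \eqref{eq:general}.
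\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $n=\rank(W)$ and $k=\lred(g)=\codim V^g$. By Proposition~\ref{prop:structure}(i), the tuples in \eqref{eq:general} consist of an arbitrary reduced factorization of $g$, followed by an arbitrary relative generating set in any of its $(n-k)!$ orders. Applying \eqref{eq:height} $n-k$ times, we see that the summand depends on the reduced factorization only through the common fixed space of its factors, which is always $V^g$. Therefore
\[
\#\TT_W(g)=(2n-k)!\cdot\frac{\Fred(g)}{k!}\cdot\sum_{S\in\RGS(W,g)}\frac{\GD(\rrr)}{\GD(\rrr\cup S)}.
\]
By Proposition~\ref{prop:structure}(ii) there is a relative generating set $S$. Appending to $\rrr$ the pair $s,s^{-1}$ for each $s\in S$ produces a tight factorization. Hence $\lfull(g)=2n-k$ and $\Ffull(g)=\#\TT_W(g)$, and \eqref{eq:shuffle} completes the proof.
\end{proof}

\subsection{Weyl groups}\label{sec:weyl}

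Let $W$ be a Weyl group of rank $n$. We now choose the roots in a crystallographic root system $\Phi$, with root lattice $Q$, coroot lattice $\check Q$ and weight lattice $P$. The connection index $I(W)=[P:Q]$ is the determinant of the Cartan matrix; see \cite{Hum} for this and the other standard facts used below. The next lemma is the form given in \cite[\S2]{DLM2} to a criterion of Baumeister and Wegener \cite{BW}. We include a proof to keep the Weyl case self-contained.

\begin{lemma}\label{lem:weyl}
Reflections $t_1,\dots,t_n\in W$ generate $W$ if and only if $\GD(t_1,\dots,t_n)=I(W)$.
\end{lemma}

\begin{proof}
If the roots are dependent, both conditions fail. Otherwise, let $Q'$ and $\check Q'$ be the lattices spanned by the roots and by the coroots of the $t_i$. The Grammian determinant is positive by \eqref{eq:height}, so a change of basis shows that it equals $I(W)\,[Q:Q']\,[\check Q:\check Q']$.

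Suppose the $t_i$ generate $W$. Each $t_i$ moves every weight by an element of $Q'$, and hence so does every element of $W$. A simple reflection moves the corresponding fundamental weight by a simple root. So $Q'=Q$, and dually $\check Q'=\check Q$.

Conversely, suppose $Q'=Q$ and $\check Q'=\check Q$. Let $\Phi'\subseteq\Phi$ consist of the roots whose reflections lie in $\langle t_1,\dots,t_n\rangle$. Take $\alpha\in\Phi$ of least length in its irreducible component, and write $\alpha=\beta_1+\dots+\beta_p$ with all $\beta_i\in\Phi'$ and $p$ minimal. By minimality, all $\beta_i$ lie in the component of $\alpha$. If $\langle\beta_i,\beta_j\rangle<0$, then $\beta_i+\beta_j$ is either zero or the image of one of the two roots under the reflection in the other, which contradicts minimality. Thus $\|\alpha\|^2\ge\sum_i\|\beta_i\|^2\ge p\|\alpha\|^2$, so $p=1$ and $\alpha\in\Phi'$. The same argument for coroots shows that $\Phi'$ contains the roots of greatest length in each component. A component has at most two root lengths, so $\Phi'=\Phi$.
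\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We first check Proposition~\ref{prop:structure} for $W$. The group $W_g$ is generated by $k$ members of some system of simple reflections, and the other $n-k$ members form a relative generating set. This proves (ii). All reduced factorizations of $g$ lie in the Weyl group $W_g$, and by Corollary~\ref{cor:independent} they have the same Grammian determinant. One of them generates $W_g$, so by Lemma~\ref{lem:weyl} they all do. This proves (i), of which a case-free proof was given earlier in \cite{WY}.

The proof of Theorem~\ref{thm:complex} now applies. By Lemma~\ref{lem:weyl} for $W_g$ and for $W$, each summand there equals $I(W_g)/I(W)$.
\end{proof}

\section{Further comments}\label{sec:further}

\subsection{An identity for roots of unity}

Take $g=1$ in the dihedral group of order $2m$. A tight factorization $(t_1,t_2,t_3,t_4)$ is determined by $t_1$ and the two rotations $t_1t_2$ and $t_2t_3$, which must generate the rotation subgroup. So there are $m\,J_2(m)$ of them, where $J_2(m)$ is the number of generating pairs of $\mathbb Z/m\mathbb Z$. Theorem~\ref{thm:general} therefore gives
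\[
\sum_{\zeta}\frac1{2-\zeta-\bar\zeta}=\frac{J_2(m)}{12},
\]
summed over the primitive $m$th roots of unity. In \cite{DLM3} this identity is an ingredient of the proof, established separately by means of Chebyshev polynomials.

\subsection{The role of the classification}

Theorem~\ref{thm:general} reduces the enumeration to a sum over generating tuples, but does not say which tuples generate. That information comes from Proposition~\ref{prop:structure}. A positive answer to the following question would make the proof of Theorem~\ref{thm:complex} case-free, like those of Theorems~\ref{thm:weyl} and~\ref{thm:general}.

\begin{question}
Can Proposition~\ref{prop:structure} be proved for all well generated groups without the Shephard--Todd classification?
\end{question}

\appendix

\section{Reduced factorizations in the non-real exceptional groups}\label{app}

We verify Proposition~\ref{prop:structure}(i) in the cases not covered by \cite{BGRW} and \cite{LW}. So $W$ is a non-real exceptional group of rank $n$, and $g=r_1\cdots r_n=s_1\cdots s_n$, where the $r_i$ generate $W$. We must show that $W'=\langle s_1,\dots,s_n\rangle$ equals $W$. By Corollary~\ref{cor:independent}, the group $W'$ has rank $n$ and
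\begin{equation}\label{eq:sameGD}
\GD(r_1,\dots,r_n)=\GD(s_1,\dots,s_n).
\end{equation}

Suppose first that $n=2$. If the two factorizations have the same multiset of determinants, then \eqref{eq:sameGD} gives $|\langle\rho_{r_1},\rho_{r_2}\rangle|=|\langle\rho_{s_1},\rho_{s_2}\rangle|$. The two pairs of reflections are then unitarily conjugate, so $\#W'=\#W$ and we are done. Assume the multisets differ. The tuple $(r_1,r_2,s_2^{-1},s_1^{-1})$ is a tight factorization of the identity. By Remark~\ref{rem:orbit}, its four determinants form two mutually inverse pairs. Hence $\xi_{r_1}\xi_{r_2}=\xi_{s_1}\xi_{s_2}=1$, and $\xi_{s_1}$ is a power of $\xi_{r_1}$ other than $1$ and $\xi_{r_1}^{\pm1}$. So $W$ is generated by two reflections of the same order, at least $4$, and $W$ is $G_8$ or $G_{16}$.

This leaves ten groups: $G_8$, $G_{16}$, and the eight non-real well generated exceptional groups of higher rank. For these we compare connection indices, as in Lemma~\ref{lem:weyl}. Up to a unit in the ring of algebraic integers, the Grammian determinant of $\rank(H)$ reflections generating a group $H$ depends only on $H$ \cite[Def.~3.47, Prop.~6.7]{BCM}; call it $I(H)$. It is multiplicative over irreducible factors. For irreducible $H$ with degrees $d_i$, the largest being $h$, Corollary~\ref{cor:independent} applied to a Coxeter element gives $I(H)=\prod_i(1-\zeta_h^{d_i-1})$, where $\zeta_h$ is a primitive $h$th root of unity. This is a unit for
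\begin{equation}\label{eq:units}
G_8,\ G_{16},\ G_{24},\ G_{26},\ G_{27},\ G_{29},\ G_{32},\ G_{34},
\end{equation}
and it takes the following non-unit values, where $2\le m\le5$:
\[
\begin{array}{c|cccccc}
H & A_j & G(m,1,j) & G(m,m,j) & H_3,\ G_4,\ G_{33} & E_6 & G_{25}\\ \hline
I(H) & j+1 & 1-\zeta_m & |1-\zeta_m|^2 & 2 & 3 & 1-\zeta_3
\end{array}
\]
By the classification of reflection subgroups \cite{Tay}, every well generated irreducible factor of a proper reflection subgroup of one of the ten groups appears in this table. In $G_{25}$ only $G(3,1,1)$ and $G_4$ can occur, and in $G_{33}$ only $A_j$, $G(2,2,j)$ and $G(3,3,j)$.

Suppose $W'\ne W$. If $W$ is in the list \eqref{eq:units}, then $I(W')$ is not a unit. If $W=G_{25}$, then $I(W')$ is $(1-\zeta_3)^3$ or $2(1-\zeta_3)$. If $W=G_{33}$, then $I(W')$ is an integer greater than $2$. In each case $I(W')$ is not a unit multiple of $I(W)$, contradicting \eqref{eq:sameGD}. \qed

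\end{document}
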